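\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\cal A}}
\newcommand{\G}{{\cal G}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Pf}{{\rm Pf}\!}
\newcommand{\Li}{{\rm Li}_2}

\begin{document}

\begin{center}
{\Large\bf Exclusive heavy vector-meson production at small $x$ \\ as a structure function: analytic NLO coefficients \\[1mm] for global parton analyses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Exclusive $J/\psi$ and $\Upsilon$ data presently enter global parton analyses as iterated `effective gluon points', since the Shuvaev transform is too slow to be repeated in a fit. We show that both the iteration and the numerical transform can be eliminated. We combine the transform with the next-to-leading order (NLO) photoproduction coefficient functions and evaluate the resulting quark and gluon moments analytically, for complex moment index and with the full heavy-quark mass dependence. The amplitude is then a single Mellin integral over the ordinary parton distributions. It includes the quark contribution and the real part, and does not assume a power-like gluon. We use it to identify the error made by effective gluon points, and finish by including the high-energy resummation beyond NLO.
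\end{abstract}

\section{Introduction}

Few inclusive measurements constrain the gluon parton distribution function (PDF) at low scales for $x<10^{-4}$. The LHCb data on exclusive $J/\psi$ and $\Upsilon$ production~\cite{LHCb} reach $x\sim3\times10^{-6}$. Their amplitude involves generalised parton distributions (GPDs), which at small skewness $\xi$ are commonly obtained from the PDFs by the Shuvaev transform~\cite{Shuv,MNRST}. This is a double integral, and it has to be followed by a third integration with the NLO coefficient functions of~\cite{ISSK}.

To avoid repeating these integrations at each step of a fit, Flett, Martin, Ryskin and Teubner~\cite{FMRT} converted each measured cross section into an effective value of the gluon at $x_i=2\xi_i$,
\be
g_{\rm eff}(x_i)=g_{\rm fit}(x_i)\sqrt{\sigma_i({\rm data})/\sigma_i({\rm fit})}\,,
\label{eff}
\ee
and iterated. They found a large reduction of the low-$x$ uncertainty. The same points are used in the recent analysis with absorptive corrections~\cite{BFMR}. However, eqn.~\eqref{eff} supposes that the amplitude follows the gluon at one value of $x$, and that the quarks may be dropped. The latter relies on the `$Q_0$ subtraction'~\cite{Q0,FJMRT}.

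There are known ways to do better for simpler amplitudes. At leading order (LO) only the GPD at $X=\xi$ is needed for the imaginary part, and Harland-Lang reduced this to one integral~\cite{HL}. More generally, GPD convolutions become products in the space of complex conformal moments~\cite{MS,KMP}. The required moments are known for light-meson production at NLO~\cite{MLPS} and for Compton scattering at two loops~\cite{BGM}. For $J/\psi$ electroproduction this technique has been applied with massless NLO coefficients and a tree-level mass correction~\cite{GUMP}, which cannot be used for a real photon. For the massive NLO coefficients of photoproduction, the lowest integer moment was evaluated in~\cite{GYZ} for use near threshold. A small-$x$ analysis needs these moments in the complex plane, where to our knowledge they have not been given.

In the present paper we calculate them. The result, eqn.~\eqref{master} with eqns.~\eqref{Cq}--\eqref{E2}, allows the measured cross sections to be fitted in the same way as a deep inelastic structure function. Note that, as in~\cite{FMRT}, the Shuvaev transform itself is taken as the model of the GPDs; see~\cite{DWB} for a discussion of its accuracy. We do not perform a new fit.

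\section{The low-$x$ amplitude as a structure function}

Let $X$ be the momentum fraction in the GPD, and put $z=X/\xi$, $y=(z-1)/2$ and $a_s=\alpha_s(\mu_R^2)/4\pi$. Apart from a factor which does not depend on the partons, the $\gamma p\to Vp$ cross section is $|\A|^2$, where~\cite{ISSK}
\be
\A(\xi)=-\frac2\pi\int_0^\infty dz\left[\frac{1+a_sf_g(y+i0)}{z^2-1+i0}\,H_g(z\xi,\xi)+C_Fa_sf_q(y+i0)\,\xi H_q(z\xi,\xi)\right].
\label{amp}
\ee
The forward limits of $H_g$ and $H_q$ are $xg$ and the light-quark singlet $\Sigma=\sum(q+\bar q)$, at the scale $\mu_F$.\footnote{The Shuvaev GPDs extend to $X=1+\xi^2/4$. We keep this tail, whose effect is at most $O(\xi^2)$.} The functions $f_{g,q}$ are real for $|z|<1$. For $z>1$ we write $\rho_i={\rm Im}f_i/\pi$. Then
\be
{\rm Im}\A=(1+a_sf_\delta)H_g(\xi,\xi)-2a_s\,\Pf\int_1^\infty dz\left[\frac{\rho_g\,H_g}{z^2-1}+C_F\,\rho_q\,\xi H_q\right].
\label{im}
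\ee
The constant $f_\delta$ comes from the point $y=0$ and is given in eqn.~\eqref{fd}. The symbol Pf denotes the finite part: we integrate over $y>\epsilon$ and discard the terms $\epsilon^{-p}\ln^k\epsilon$ which diverge as $\epsilon\to0$.

Now we decompose the PDFs into powers,
\be
xg(x)=\int_{c-i\infty}^{c+i\infty}\frac{d\lambda}{2\pi i}\,x^{-\lambda}g_n\,,\qquad g_n=\int_0^1dx\,x^{n-1}g(x)\,,\qquad n\equiv\lambda+1,
\ee
and similarly for $\Sigma$. We require that, for some $0<c<1$, the moments exist for ${\rm Re}\,\lambda\ge c$ and fall at least as $|\lambda|^{-3}$ along the contour. This holds for the usual smooth PDFs which vanish as $(1-x)^2$ or faster.

The Shuvaev transforms of $x\Sigma=x^{-\lambda}$ and of $xg=x^{-\lambda}$ are~\cite{MNRST}
\be
\{\xi H_q,\;H_g\}=\frac{\xi^{-\lambda}\,\Gamma(n+\frac32)}{\sqrt\pi\,\Gamma(n+1)}\,\{I_1,\;I_2\},\qquad I_p=\int_{-1}^1dt\,\frac{(1-t^2)^n}{(z-t)^{n+1-p}}\,.
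\label{shuv}
\ee
Here $I_0=2^{n+1}Q_n(z)$, where $Q_n$ is the Legendre function of the second kind. Moreover $I_1'=-nI_0$ and $I_2'=-(n-1)I_1$, and all three functions vanish as $z\to\infty$. With $J=n(n+1)$, the Legendre equation gives
\be
[(z^2-1)Q_n']'=JQ_n\,,\qquad[(z^2-1)^2Q_n'']'=(J-2)(z^2-1)Q_n'\,.
\ee
Hence, for $z\ge1$,
\be
\{\xi H_q,\;H_g\}=\tfrac12R_g\,(2\xi)^{-\lambda}\left\{-(n+2)(z^2-1)Q_n'\,,\;(z^2-1)^2Q_n''\right\},
\label{leg}
\ee
where $R_g=2^{2\lambda+3}\Gamma(\lambda+\frac52)/[\sqrt\pi\,\Gamma(\lambda+4)]$ is the familiar skewing factor.

We may interchange the $\lambda$ and $z$ integrations in eqn.~\eqref{im}. Indeed, on the contour $|I_p|$ is bounded by its value at $\lambda=c$, and the ratio of $\Gamma$ functions in eqn.~\eqref{shuv} grows as $|\lambda|^{1/2}$. So $H_g$, $z\,\partial_zH_g$ and $zH_q$ are all bounded by ${\rm const}\cdot(1+|\lambda|)^{3/2}z^{-c}$. This is sufficient, since we shall see that $\rho_g=O(z)$ and $\rho_q=O(1)$ at large $z$, while the strongest singularity of the integrand at $y=0$ is $y^{-3/2}$.

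The real part follows from the even-signature dispersion relation~\cite{DI},
\be
{\rm Re}\A(\xi)=\frac{2\xi}\pi\,{\rm PV}\!\int_0^1d\xi'\,\frac{{\rm Im}\A(\xi')}{\xi^2-\xi'^2}+O(\xi),
\ee
where the last term is the subtraction. Extending the integral to infinity is another $O(\xi)$ change, after which each power $\xi^{-\lambda}$ is simply multiplied by $\tan(\pi\lambda/2)$. Thus
\be
\A(\xi)=\int_{c-i\infty}^{c+i\infty}\frac{d\lambda}{2\pi i}\,(2\xi)^{-\lambda}\left(i+\tan\frac{\pi\lambda}2\right)R_g(\lambda)\,\big[C_g(n)\,g_n+C_q(n)\,\Sigma_n\big],
\label{master}
\ee
up to $O(\xi)$ in the real part. Here $C_g=1+a_sC_g^{(1)}$ and $C_q=a_sC_q^{(1)}$, with
\be
C_g^{(1)}=f_\delta-\G[(z^2-1)\rho_g]\,,\qquad C_q^{(1)}=-C_F(n+2)\av{[(z^2-1)\rho_q]'},
\label{proj}
\ee
where we have integrated the quark term by parts and defined
\be
\av\phi=\Pf\int_1^\infty dz\,\phi\,Q_n\,,\qquad\G[\Phi]=\Pf\int_1^\infty dz\,\Phi\,Q_n''\,.
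\ee
Eqn.~\eqref{master} has the general form of~\cite{MS,KMP}. It remains to evaluate eqn.~\eqref{proj}.

\section{The NLO coefficients in moment space}

\subsection{The input}

Let $m$ be the heavy-quark mass, $L=\ln(4m^2/\mu_F^2)$, $Y=y(1+y)$, $c_1=C_F$ and $c_2=C_F-C_A/2$. The $\overline{\rm MS}$ result of~\cite{ISSK}, including the erratum, is $f_q=\hat f_q(y)-\hat f_q(-1-y)$ with
\be
\hat f_q=\frac{z}{1+y}\left[L\ln(-y)+\ln^2(-y)\right]+\frac{\ln(-2y)}z-\frac{13\pi^2z}{96Y}+\frac{4z^2-2z+1}{4Y}\,\Li(z),
\ee
and
\begin{align}
f_g={}&\beta_0\ln\frac{\mu_R^2}{\mu_F^2}-8c_1-\pi^2\left[c_1\frac{2+25Y+88Y^2}{48Y^2}+c_2\frac{10+7Y-52Y^2}{24Y^2}\right]\nonumber\\
&-\left[c_1\frac{1+6Y+12Y^2}{Yz^2}+c_2\frac{z^2}Y\right]\ln2+\frac{\pi\sqrt{-Y}}{Y}\left(\tfrac72c_1-3c_2\right)+\hat f_g(y)+\hat f_g(-1-y),\nonumber\\
\hat f_g={}&2C_A\frac{1+2Y}{1+y}\left[(L-1)\ln(-y)+\ln^2(-y)\right]+\frac{c_1A_1-c_2A_2}{4Y}\ln(-y)+\frac{c_1B_1-c_2B_2}{4Y}\,\Li(z)\nonumber\\
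&+2c_2\frac{\sqrt{-Y}}Y\,\frac{1+4y}{1+y}\,\theta-\frac{\theta^2}{2Y}\left[(7+4y)c_1-2c_2\frac{1+2y-2y^2}{1+y}\right].
\end{align}
Here $\theta=\arctan\sqrt{-y/(1+y)}$, and the functions $a_{1,2}$ of~\cite{ISSK} have been rewritten in terms of
\begin{align}
A_1&=4z^3-\tfrac32z^2-\tfrac{25}2z+8+\frac5{2z}-\frac1{2z^2}\,,&B_1&=8z^3-5z^2+6z-3+\frac1z+\frac4{z+1}\,,\nonumber\\
A_2&=4z^3-2z^2+10\,,&B_2&=8z^3-4z^2+12z+8+\frac{12}{z-1}+\frac8{z+1}\,.
\end{align}
For $z=\cosh\eta>1$ we put $w=\sinh\eta$. The absorptive parts are then
\be
(z^2-1)\rho_q=-2z(z-1)(L+2\ln y)-z+\frac1z+(4z^2-2z+1)\ln z
\label{rq}
\ee
and $(z^2-1)\rho_g=\Phi_a+\Phi_b+\Phi_c$, where
\begin{align}
\Phi_a&=-8C_A\,(y+2y^2+2y^3)(L-1+2\ln y),\nonumber\\
\Phi_b&=c_1(B_1\ln z-A_1)-c_2(B_2\ln z-A_2),\\
\Phi_c&=c_1\left[(2z-5)\eta-7w\right]+2c_2\left[(z+5)\eta+\frac{6\eta}{z-1}-w-\frac{6(z+1)}w\right].\nonumber
\end{align}
As $y\to0$ all the integer poles cancel, both in $f_q$ and in $f_g$. For the gluon we are left with
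\begin{align}
f_g&=\frac{\pi(3c_2-5c_1)}{\sqrt{-y}}+2C_A\ln^2(-y)+C_A\left(2L-\tfrac{11}2\right)\ln(-y)+f_0+O(|y|^{1/2}),\\
f_0&=\beta_0\ln\frac{\mu_R^2}{\mu_F^2}-2C_A(L-1)+c_1\left(5+\tfrac74\pi^2+4\ln2\right)-c_2\left(\tfrac{25}2+\tfrac{13}8\pi^2+2\ln2\right).\nonumber
\end{align}
To find $f_\delta$ we use the identity
\be
-\frac1\pi{\rm Im}\frac{(-y-i0)^s}{y+i0}=\frac{\sin\pi s}{\pi}\,y_+^{s-1}\,.
\ee
At $s=-1/2$ it gives a pure finite part. Near $s=0$, the coefficient of $\delta(y)$ is $\sin(\pi s)/\pi s=1-\pi^2s^2/6+\dots$. So the single logarithm gives no $\delta(y)$ term, the double logarithm gives $-\pi^2/3$, and
\be
f_\delta=f_0-\tfrac23\pi^2C_A\,.
\label{fd}
\ee

\subsection{The result}

We use the abbreviations
\be
u=\frac1{J}\,,\qquad v=\frac1{J-2}\,,\qquad S_1=\psi(n+1)+\gamma_E\,,\qquad b_0=\frac\pi4\frac{\Gamma^2(\frac{n+1}2)}{\Gamma^2(\frac n2+1)}\,,\qquad b_1=\frac{\pi^2}{4Jb_0}\,.
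\ee
The quark mass brings in six further functions of $n$,
\be
m_1=\av{\frac1z},\quad m_2=\av{\frac1{z^2}},\quad l_a=\av{\frac{\ln z}{z-a}}\ \ (a=0,\pm1),\quad k=\av{\frac\eta{z-1}},
\label{six}
\ee
which are given as explicit sums in eqns.~\eqref{sum0} and \eqref{sum1}. For all ${\rm Re}\,n>1$ we find
\begin{align}
C_q^{(1)}&=C_F(n+2)\Big[(4v-2u)(L-4S_1)+8v-5u-2u^2+(8v-1)m_1+(1+2u)m_2\Big],\label{Cq}\\
C_g^{(1)}&=\beta_0\ln\frac{\mu_R^2}{\mu_F^2}+C_AE_A+c_1E_1+c_2E_2\,,\label{Cg}
\end{align}
where
\begin{align}
E_A={}&4L(3v-u-S_1)+8S_1^2+3S_1-16S_1(3v-u)+24v(1+m_1)-8u^2-16u-\tfrac72\,,\\
E_1={}&\tfrac{13}2+\tfrac74\pi^2+4\ln2+10u^2+12u-2(J+2)m_1+(J-2+10u)m_2\nonumber\\
&+Jl_0-\tfrac12J(J-2)l_--(5J+2)b_0-5Jb_1\,,\\
E_2={}&-7-\tfrac{13}8\pi^2-2\ln2-8u^2-8u-\tfrac32J+\left(7-\tfrac52J\right)m_1+\left(\tfrac12J-6-8u\right)m_2\nonumber\\
&+J(J-2)\left(\tfrac32l_++l_--\tfrac32k\right)+\tfrac12(3J^2+3J+2)b_0+\tfrac12J(3J-4)b_1\,.\label{E2}
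\end{align}

\subsection{Derivation}

The tool is the Legendre operator $D=\partial_z(z^2-1)\partial_z$, for which $DQ_n=JQ_n$.\footnote{The use of conformal symmetry to reduce such moments is standard; see~\cite{MLPS,BGM} for the massless case.} Near threshold $Q_n=-\frac12\ln y-S_1+O(y\ln y)$. Integration by parts therefore gives
\be
\av{D\phi}=J\av\phi-\phi(1),\qquad\G[\Phi]=\av{\Phi''}+\tfrac12\Phi'(1)(1-2S_1),
\label{ibp}
\ee
if $\phi$ and $\Phi$ are smooth at $z=1$ and $\Phi(1)=0$. If instead they are series in half-odd powers of $y$, the boundary terms have no finite part and are absent. We also need the tabulated integrals~\cite{GR}
\be
\av{y^{s-1}}=\Gamma^2(s)\frac{\Gamma(n+1-s)}{\Gamma(n+1+s)}\,,\qquad\av{\frac1w}=b_0\,,\qquad\av{\frac zw}=b_1\,.
\label{pow}
\ee
The last follows from the second by the recurrence $(2n+1)zQ_n=(n+1)Q_{n+1}+nQ_{n-1}$. Applying eqn.~\eqref{ibp} to $1$, $z$, $\ln z$, $z\ln z$, $1/z$ and $1/z^2$, we obtain
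\begin{gather}
\av1=u,\qquad\av z=v,\qquad\av{\ln z}=u^2+um_2,\qquad\av{z\ln z}=3v^2-vm_1,\nonumber\\
\av{z^{-3}}=\tfrac12(1-Jm_1),\qquad\av{z^{-4}}=\tfrac16\left[1-(J-2)m_2\right].
\label{basic}
\end{gather}
We repeatedly use $uv=(v-u)/2$.

{\em The quark.} From eqn.~\eqref{rq},
\be
[(z^2-1)\rho_q]'=-(4z-2)(L+2\ln y)+(8z-2)\ln z-3+z^{-1}-z^{-2}.
\ee
Differentiating the first integral of eqn.~\eqref{pow} at $s=1$ and $s=2$ gives
\be
\av{(4z-2)\ln y}=-2S_1(4v-2u)+12v^2-2u^2+4v-4u.
\ee
Together with eqn.~\eqref{basic}, this yields eqn.~\eqref{Cq}.

{\em The term $\Phi_a$.} We have $\G[y^s]=\frac14s(s-1)\av{y^{s-2}}$. Near $s=1$ the finite part amounts to dropping the pole in
\be
4\,\G[y^{1+\delta}]=\frac{1}{\delta}+(1-2S_1)+\delta\left(2S_1^2-2S_1+\frac{\pi^2}6\right)+O(\delta^2).
\ee
Adding the values and the derivatives at $s=2$ and $s=3$, we get
\begin{align}
-\G[\Phi_a]={}&2C_A(L-1)(1-2S_1+6v-2u)\nonumber\\
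&+4C_A\left[\frac{\pi^2}6+2S_1^2-2S_1(1+6v-2u)+18v^2+11v-2u^2-5u\right].
\label{Ga}
\end{align}

{\em The term $\Phi_b$.} This is smooth at $z=1$, with $\Phi_b(1)=0$ and $\Phi_b'(1)=7C_A$. Put $\phi_a=\ln z/(z-a)$. Direct differentiation shows that
\be
\phi_0''=-D\phi_0-\frac1z\,,\qquad8\phi_a''=(D-2)D\phi_a-\frac2z+\frac{6a}{z^2}+\frac2{z^3}-\frac{6a}{z^4}\quad(a=\pm1).
\ee
Hence $\av{\phi_0''}=-Jl_0-m_1$, and
\begin{align}
8\av{\phi_+''}&=J(J-2)l_+-(J+2)m_1+(J+4)m_2+3-J,\nonumber\\
8\av{\phi_-''}&=J(J-2)l_--(J+2)m_1-(J+4)m_2+1.
\end{align}
The second derivatives that we need are
\begin{align}
(B_1\ln z-A_1)''&=16z-12+(48z-10)\ln z+\frac6z+\frac3{z^2}-\frac5{z^3}+\frac3{z^4}+\phi_0''+4\phi_-'',\nonumber\\
(B_2\ln z-A_2)''&=16z-8+(48z-8)\ln z+\frac{12}z-\frac8{z^2}+12\phi_+''+8\phi_-''.
\end{align}
Collecting terms,
\begin{align}
\G[\Phi_b]={}&C_A\left[72v^2+8v-24vm_1+\tfrac72(1-2S_1)\right]\nonumber\\
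&+c_1\left[-10u^2-12u-\tfrac32+2(J+2)m_1-(J-2+10u)m_2-Jl_0+\tfrac12J(J-2)l_-\right]\nonumber\\
&-c_2\Big[-8u^2-8u+\tfrac{11}2-\tfrac32J+\left(7-\tfrac52J\right)m_1+\left(\tfrac12J-6-8u\right)m_2\nonumber\\
&\hspace{1.3cm}+J(J-2)\left(\tfrac32l_++l_-\right)\Big].
\label{Gb}
\end{align}

{\em The term $\Phi_c$.} Here only half-odd powers of $y$ occur. The identities
\be
D\frac1w=\frac1{w^3}\,,\qquad D\frac zw=\frac z{w^3}\,,\qquad(D-6)\frac1{w^3}=\frac9{w^5}\,,\qquad(D-2)\frac z{w^3}=\frac{9z}{w^5}
\ee
reduce all odd powers of $1/w$ to $b_0$ and $b_1$. They give
\begin{gather}
\G[w]=-Jb_0,\qquad\G[\eta]=-Jb_1,\qquad\G[z\eta]=(1-J)b_0,\nonumber\\
\G[(z+1)/w]=\tfrac13J\left[Jb_0+(J-2)b_1\right].
\end{gather}
For the remaining function, $\chi=\eta/(z-1)$, we use
\be
8\chi''=(D-2)D\chi+\frac{6z-4}{w^3}-\frac{12(z+1)}{w^5}+(D-2)\left[\frac1w+\frac{3(z+1)}{w^3}\right],
\ee
so that $8\,\G[\chi]=J(J-2)k+(\frac53J^2-J-2)b_0+\frac13J(5J+8)b_1$. Therefore
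\be
\G[\Phi_c]=c_1\left[(5J+2)b_0+5Jb_1\right]+\tfrac12c_2\left[3J(J-2)k-(3J^2+3J+2)b_0-J(3J-4)b_1\right].
\label{Gc}
\ee
Inserting eqns.~\eqref{fd}, \eqref{Ga}, \eqref{Gb} and \eqref{Gc} in eqn.~\eqref{proj} gives eqn.~\eqref{Cg}.

{\em The six functions.} Each of them has the form $F_n=\av{\phi/(z-a)}_n$, and so obeys
\be
(n+1)F_{n+1}-(2n+1)aF_n+nF_{n-1}=(2n+1)\av\phi_n\,.
\label{rec}
\ee
For $a=0$ this is a first-order relation in steps of two. For $a=\pm1$ it is a first-order relation for $n(F_n-aF_{n-1})$. Summing towards $n=\infty$, where the remainders vanish, we obtain
\begin{align}
a=0:\quad F_n&=\sum_{r=0}^\infty(-1)^r\frac{(\frac n2+1)_r}{(\frac{n+1}2)_r}\,\frac{2N+1}N\av\phi_N\,,&N&=n+1+2r,\label{sum0}\\
a=\pm1:\quad F_n&=\sum_{r=1}^\infty a^{r+1}(2N+1)\left[S_1(N)-S_1(n)\right]\av\phi_N\,,&N&=n+r.\label{sum1}
\end{align}
Here $\av\phi=u$ for $m_1$, $\av\phi=m_1$ for $m_2$, $\av\phi=u^2+um_2$ for $l_a$, and $\av\phi=\av\eta=ub_1$ for $k$. The last equality follows from $D\eta=z/w$. In practice these functions can be handled like harmonic sums. One expands the integrand in powers of $y$, uses eqn.~\eqref{pow} to get the asymptotic series at large ${\rm Re}\,n$, and descends with eqn.~\eqref{rec}. Some exact values are listed in Table~\ref{tab:1}.

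\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
&$n=1$&$n=2$\\
\midrule
$m_1$&$1-\ln2$&$\frac34-\frac{\pi^2}{16}$\\
$m_2$&$\frac{\pi^2}8-1$&$\frac32-2\ln2$\\
$l_0$&$\frac{\pi^2}{24}-1+\ln2$&$\frac{3\pi^2}{32}-\frac38-\frac7{16}\zeta_3$\\
$l_+$&$\frac78\zeta_3+\frac{\pi^2}8(\ln2-1)-1+\ln2$&$\frac78\zeta_3+\frac{\pi^2}8\ln2-\frac{3\pi^2}{32}-\frac{15}8+\frac32\ln2$\\
$l_-$&$\frac{\pi^2}8(1-\ln2)-1+\ln2$&$\frac{\pi^2}8\ln2-\frac{3\pi^2}{32}+\frac98-\frac32\ln2$\\
$k$&$\frac74\zeta_3+\frac{\pi^2}2\ln2-\frac{\pi^2}4-1$&$\frac74\zeta_3+\frac{\pi^2}2\ln2-\frac{9\pi^2}{32}-\frac32$\\
\bottomrule
\end{tabular}
\caption{\sf The functions of eqn.~\eqref{six} at $\lambda=0$ and $\lambda=1$.}
\label{tab:1}
\end{table}

\subsection{Checks and special values}

First, the scale dependence is $\partial C_i^{(1)}/\partial\ln\mu_F^2=-2\gamma_{gi}$, with
\be
\gamma_{gg}=2C_A(3v-u-S_1)+\tfrac12\beta_0\,,\qquad\gamma_{gq}=C_F(n+2)(2v-u).
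\ee
These are the $n$-th moments of the LO splitting functions, as they must be.

Second, consider $\lambda\to0$, where $v\simeq1/3\lambda$. The double poles have already cancelled in eqns.~\eqref{Cq} and \eqref{Cg}. With $m_1(1)=1-\ln2$, the single poles are
\be
\{C_g^{(1)},\,C_q^{(1)}\}\simeq\{C_A,\,C_F\}\,\frac4\lambda\ln\frac{m^2}{\mu_F^2}\,.
\ee
This reproduces the known high-energy limit, which vanishes at the `optimal' scale $\mu_F=m$~\cite{ISSK,opt}. At $\mu_F=\mu_R=m$ the finite parts are\footnote{We need $m_1'(1)=\pi^2/8-2+\ln2-\frac12\ln^22$. This follows by evaluating $\G[(z-1)^2(z+1)\ln\frac z{z-1}]$ with the formulae above and comparing with its value at $n=1$, where $(z^2-1)^2Q_1''=2$. That value is $\int_1^\infty\frac{2\,dz}{z+1}\ln\frac z{z-1}=\pi^2/6+\ln^22$.}
\begin{align}
C_q^{(1)}(1)={}&-C_F\left(6+\tfrac{11}{12}\pi^2-5\ln2+4\ln^22\right)\simeq-18.00,\nonumber\\
C_g^{(1)}(1)={}&C_A\left(\tfrac{11}2-\tfrac53\pi^2-4\ln2-4\ln^22\right)+c_1\left(\tfrac{29}{24}\pi^2-12+14\ln2\right)\nonumber\\
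&+c_2\left(5-\tfrac52\pi^2-4\ln2\right)\simeq-30.35.
\label{n1}
\end{align}

Third, at $n=2$ Cauchy's theorem turns eqn.~\eqref{proj} into ordinary Gegenbauer moments over the region $|z|<1$,
\be
C_g^{(1)}(2)=\frac34\int_{-1}^1dz\,(1-z^2)f_g\,,\qquad C_q^{(1)}(2)=-3C_F\int_{-1}^1dz\,z(1-z^2)f_q\,.
\ee
These integrals involve neither the absorptive parts nor the finite-part prescription, so they test the whole calculation, including $f_\delta$. Direct integration gives
\begin{align}
C_q^{(1)}(2)={}&C_F\left(\tfrac83L-\tfrac59-\tfrac14\pi^2-\tfrac{32}3\ln2\right),\nonumber\\
C_g^{(1)}(2)={}&\beta_0\ln\frac{\mu_R^2}{\mu_F^2}-\tfrac{11}3C_AL+c_1\left(-\tfrac{21}4+\tfrac{27}{16}\pi^2+\tfrac{32}3\ln2-\tfrac32\pi^2\ln2-\tfrac{21}8\zeta_3\right)\nonumber\\
&+c_2\left(-\tfrac{124}9+\tfrac{65}8\pi^2+\tfrac{74}3\ln2-\tfrac{21}2\pi^2\ln2-\tfrac{63}2\zeta_3\right),
\end{align}
in agreement with eqns.~\eqref{Cq}--\eqref{E2} and Table~\ref{tab:1}. At $\mu_F=\mu_R=m$ these values are $-8.96$ and $-3.71$. Note the large change from eqn.~\eqref{n1}: the $\overline{\rm MS}$ correction depends strongly on the slope of the gluon.

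\section{The impact on a global analysis}

A code which evolves the PDFs in Mellin space can use eqn.~\eqref{master} as it stands. For an $x$-space code we follow the usual grid technique~\cite{grid}. We expand $xg$ and $x\Sigma$ at the scale $\mu_F$ in cubic B-splines of $\ln x$, with spacing $h$, centres $x_\alpha$ and coefficients $G_\alpha$ and $S_\alpha$. The moments of the splines are elementary, so that
\begin{align}
\A(\xi)&=\sum_\alpha\left[W_g(x_\alpha/2\xi)\,G_\alpha+W_q(x_\alpha/2\xi)\,S_\alpha\right],\label{grid}\\
W_i(r)&=h\int_{c-i\infty}^{c+i\infty}\frac{d\lambda}{2\pi i}\,r^\lambda\left[\frac{\sinh(h\lambda/2)}{h\lambda/2}\right]^4\left(i+\tan\frac{\pi\lambda}2\right)R_g(\lambda)\,C_i(n).\nonumber
\end{align}
The integral converges absolutely by the bounds of Section~2. The two functions $W_i$ are tabulated once for each meson and serve all energies. No GPD grid is needed. Since eqn.~\eqref{grid} acts on the PDFs at $\mu_F$, it can be used with any evolution code, including the non-linear one of~\cite{BFMR}.

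The $Q_0$ subtraction~\cite{Q0} is a change of $\rho_g$ and $\rho_q$. If it is wanted, it is added to $C_i$ through eqn.~\eqref{proj} by one quadrature, made before the fit. We have not evaluated this term in closed form.

We can now say precisely what is lost with effective gluon points. Let $\vartheta$ be the PDF parameters, and let $\chi_0^2$ describe all the other data. Put $r_i=\sqrt{\sigma_i(\vartheta)/\sigma_i({\rm data})}-1$ and $\epsilon_i=\delta\sigma_i/2\sigma_i$. The direct fit minimises $\chi_0^2+\sum r_i^2/\epsilon_i^2$, and so satisfies
\be
\nabla\chi_0^2+2\sum_i\frac{r_i(1+r_i)}{\epsilon_i^2}\,\nabla\ln|\A(\xi_i)|=0.
\label{stat}
\ee
With eqn.~\eqref{eff}, built from the previous parameters $\vartheta'$, the residual is instead
\be
\big(1+r_i(\vartheta')\big)\,\frac{g(x_i;\vartheta)}{g(x_i;\vartheta')}-1.
\ee
At a fixed point, $\vartheta=\vartheta'$, it equals $r_i$. But the minimum condition is then eqn.~\eqref{stat} with $\nabla\ln|\A(\xi_i)|$ replaced by $\nabla\ln g(x_i)$, and the same replacement occurs in the error matrix. Thus even a fully converged iteration does not, in general, give the best fit or its errors. Two examples show the size of the effect.

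Take first a pure power, $xg=Nx^{-\lambda}$, and no quarks. Eqn.~\eqref{master} gives
\be
\frac{\partial\ln|\A|}{\partial\lambda}=\ln\frac1{x_i}+\Delta,\qquad\Delta=2\ln2+\psi(\lambda+\tfrac52)-\psi(\lambda+4)+\frac\pi2\tan\frac{\pi\lambda}2+\frac{C_g'}{C_g}\,.
\ee
So each point constrains the gluon at $x_ie^{-\Delta}$, not at $x_i$. For $\lambda=0.135$, the value quoted in~\cite{FMRT}, the LO terms give $\Delta\simeq1.2$, which is a factor of 3.3 in $x$. In a two-parameter fit to the exclusive points alone, the central value is unaffected but the error band is displaced by $\Delta$ in $\ln x$. At the centre of the data the true error is larger by $\sqrt{1+\Delta^2/s^2}$, where $s$ is the weighted r.m.s.\ spread of $\ln x_i$. The twenty $J/\psi$ points of~\cite{FMRT}, with their errors taken as uncorrelated, have $s\simeq0.67$. With the LO value of $\Delta$, this factor is 2.

Next let the gluon and the singlet have the same power, and fit only the gluon normalisation $N$. The true response is
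\be
\kappa=\frac{\partial\ln|\A|}{\partial\ln N}=\frac{C_g\,g}{C_g\,g+C_q\,\Sigma}\,,
\ee
whereas eqn.~\eqref{eff} assumes $\kappa=1$. The error on $N$ is therefore wrong by the factor $|\kappa|$. Moreover, each iteration multiplies a small deviation from the fixed point by $1-\kappa$. In the $\overline{\rm MS}$ scheme, with $\alpha_s=0.3$, $\mu_F=\mu_R=m$ and $\lambda\to0$, eqn.~\eqref{n1} gives $C_g\simeq0.275$ and $C_q\simeq-0.430$. The iteration is then unstable for $\Sigma/g>0.32$. This does not contradict~\cite{FMRT}, where the $Q_0$ subtraction suppresses the $J/\psi$ quark term. It shows that effective points depend on such a suppression, while eqn.~\eqref{master} does not.

\section{Working beyond NLO}

In~\cite{FMRT,BFMR} the unknown higher orders are represented by a constant $K$ factor, which presupposes a fixed power $\lambda$. In eqn.~\eqref{master} they are just further terms in $C_i(n)$. We illustrate this with the double-logarithmic resummation of the coefficient functions, which was matched to NLO in~\cite{HEF}. In our normalisation it adds to ${\rm Im}\A$ the term
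\be
\int_1^\infty dz\;\omega(\ln z)\left[\frac{H_g}z+\frac{C_F}{C_A}\,\xi H_q\right],
\ee
where $\omega$ is defined by its Laplace transform,
\be
\Omega(\nu)=\int_0^\infty d\tau\,e^{-\nu\tau}\omega(\tau)=\left(\frac{m^2}{\mu_F^2}\right)^{\gamma}\frac{\pi\gamma}{\sin\pi\gamma}-1-\gamma\ln\frac{m^2}{\mu_F^2}\,,\qquad\gamma=\frac{\bar\alpha_s}\nu\,,
\ee
and $\bar\alpha_s=C_A\alpha_s/\pi$. We insert in eqn.~\eqref{leg} the series
\be
Q_n(z)=\sum_{r=0}^\infty\frac{q_r}{z^{n+1+2r}}\,,\qquad q_r=\frac{\sqrt\pi\,\Gamma(n+1+2r)}{2^{n+1+2r}\,r!\,\Gamma(n+\frac32+r)}\,,
\ee
using $-(z^2-1)Q_n'=J\int_z^\infty Q_n$ and the analogous double integral for $(z^2-1)^2Q_n''$. For $\bar\alpha_s<c<1$ we may integrate term by term, and obtain
\be
\delta C_g=\frac{J(J-2)}2\sum_{r=0}^\infty\frac{q_r\,\Omega(\lambda+2r)}{(n+2r)(\lambda+2r)}\,,\qquad\delta C_q=\frac{C_F}{C_A}\,\frac{(n+2)J}2\sum_{r=0}^\infty\frac{q_r\,\Omega(\lambda+2r)}{n+2r}\,.
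\ee
At $\mu_F=m$ and small $\lambda$, the $O(\alpha_s^2)$ part of $\delta C_g$ is $\pi^2\bar\alpha_s^2/6\lambda^2$. This is the moment of the next-to-next-to-leading order term found in~\cite{HEF}. It depends strongly on $\lambda$, and so it cannot be absorbed in a constant when the slope of the gluon is being fitted.

Corrections to the Shuvaev transform can be treated in the same way. In the conformal expansion~\cite{KMP} they appear as terms $(2\xi/x)^{2r}x^{-\lambda}$ in the function being transformed. By eqn.~\eqref{leg}, each of these contributes as in eqn.~\eqref{master}, with $R_gC_i$ evaluated at $\lambda+2r$. Such terms are not suppressed by $\xi$, and NLO evolution in the $\overline{\rm MS}$ scheme generates them. Since our coefficients are known for all $n$, their effect can be included in a fit through nuisance parameters at no extra cost.

\section{Conclusion and outlook}

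We have calculated analytically the complex moments of the NLO quark and gluon coefficient functions for heavy vector-meson photoproduction. With them, the amplitude obtained from the Shuvaev transform is a single Mellin integral over the PDFs. The imaginary part is exact, and the real part is accurate to $O(\xi)$. The measured $J/\psi$ and $\Upsilon$ cross sections can therefore be included directly in a global parton analysis, without pseudo-data or iteration. We have also shown that effective gluon points reproduce the residuals of such a fit but not its derivatives, so that they can misplace the error band and can fail to converge when quarks matter.

The closed forms are for the $\overline{\rm MS}$ scheme and the non-relativistic meson vertex. They do not reduce the uncertainties due to the GPD model, relativistic corrections or missing higher orders. The next step is to implement eqn.~\eqref{grid} and repeat the analyses of~\cite{FMRT,BFMR}.

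\end{document}
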